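# Rényi entropies, generalized Lyapunov exponents and decoherence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a law of entropy production for nonlinear Hamiltonian systems weakly coupled to an environment, valid for Rényi entropies of every order $q>0$. For a state concentrated on a Lagrangian sheet, the entropies are given, with vanishing additive error, by moments of a classical Gram determinant. This requires no hyperbolicity. It holds up to a small multiple of $\ln(1/\hbar)$, for diffusion constants almost as small as $\hbar^2$. For nonlinear cat maps we follow every entropy to equilibrium. The production rate settles to $P(q)/(1-q)$, where $P$ is the pressure. For $q=2$ this is in general strictly smaller than both the Lyapunov exponent and the generalized exponent proposed by Pattanayak. Orders $q>1$ saturate at different times, while orders $q<1$ leave the plateau early and saturate with the von Neumann entropy.

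---

A chaotic flow draws phase-space distributions into thin filaments, and a weakly coupled environment erases the finest of them. Entropy should therefore be produced at a rate set by the stretching, whatever the strength of the coupling. Zurek and Paz [1] conjectured that for the von Neumann entropy $S_1$ this rate is the sum of the positive Lyapunov exponents. The same question arises for all the Rényi entropies $S_q=(1-q)^{-1}\ln\mathrm{Tr}\,\rho^q$, which together encode the spectrum of $\rho$. Pattanayak [2] argued that $\dot S_2$ reaches the metastable value $\sum_i\Lambda_{2,i}^+$, where the generalized exponents $\Lambda_{2,i}$ are growth rates of root-mean-square stretching factors. That argument uses a mean-field closure. It was tested on the linear cat map, where the stretching does not fluctuate.

Later numerical and semiclassical work supported a Lyapunov regime [3]. For the related Loschmidt echo, Silvestrov, Tworzydło and Beenakker [4] argued that the relevant average is that of the *inverse* stretching factor, and Petitjean and Jacquod [5] noted this averaging effect for the purity. The rigorous growth rates in the literature known to us concern linear dynamics [6]. For nonlinear dynamics there are bounds on relaxation times [7]. There are also theorems comparing quantum and classical evolution [8] when the diffusion constant obeys $D\gg\hbar^{4/3}$, a threshold that cannot be lowered in general [9]. These results do not determine the entropies.

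In this paper we determine $S_q$ for every $q>0$, without a closure and on both sides of that threshold. We first obtain an asymptotically exact formula for a general smooth Hamiltonian. The method is to view the state from the moving classical sheet, where the coherence length becomes a new Planck constant. We then turn to nonlinear cat maps, for which we prove that a metastable rate exists, identify it, and follow the entropies until they saturate. The formula of Ref. [2] turns out to hold for these maps only when all periodic orbits have the same exponent.

Consider $d$ degrees of freedom, $z=(x,p)$, and the master equation

$$\dot\rho=-\frac{i}{\hbar}[\hat H,\rho]-\frac{D}{\hbar^2}\sum_j[\hat B_j,[\hat B_j,\rho]].\tag{1}$$

Hats denote Weyl quantization, and the $B_j$ are finitely many real linear functions of $z$. Taking all $2d$ coordinates gives the isotropic diffusion of Ref. [2]. The Hamiltonian $H(t,z)$ is real and smooth, with flow $\Phi^t$. We assume that $\nabla H(t,0)$ and all $z$-derivatives of order at least two are bounded. The noise width $\epsilon$ and coherence length $\ell$ are required to satisfy

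$$\epsilon=\sqrt{2D}\le\hbar^\delta,\qquad \ell=\hbar/\epsilon\le\hbar^\delta\tag{2}$$

for some fixed $\delta>0$. Equivalently, $\hbar^{2-2\delta}\le2D\le\hbar^{2\delta}$. Throughout, $\hbar\to0$, and $C,c$ are positive constants independent of $\hbar$, $D$ and time.

The initial state is a WKB state with momentum spread $\epsilon$,

$$\rho_0(x,y)=a(x)\overline{a(y)}\,e^{i[\phi_0(x)-\phi_0(y)]/\hbar}\,e^{-|x-y|^2/2\ell^2}.\tag{3}$$

Here $a$ is smooth, compactly supported and normalized, and the real phase $\phi_0$ has bounded derivatives of every order at least two. Put $\zeta_j(t,x,p)=B_j(\Phi^t(x,\nabla\phi_0(x)+p))$ and $\zeta_j^0(t,x)=\zeta_j(t,x,0)$. Define

$$G_t(x)=\mathbb 1+\sum_j\int_0^t\nabla\zeta_j^0(s,x)\,\nabla\zeta_j^0(s,x)^T\,ds,\tag{4}$$

$$\mathcal S_q[G]=\frac d2\ln\frac{D}{\pi\hbar^2}+\frac{d\ln q}{2(q-1)}+\frac1{1-q}\ln\int|a|^{2q}(\det G)^{(1-q)/2}dx,\tag{5}$$

with $q=1$ understood as a limit.

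**Theorem 1.** *For each $q>0$ there is $c>0$ such that, uniformly under (2) and for $0\le t\le c\ln(1/\hbar)$,*

$$S_q(\rho_t)=\mathcal S_q[G_t]+O(\hbar^c).\tag{6}$$

To prove this we first need to read a spectrum from a symbol. Let $\mathsf W(b)$ be the operator with kernel $\int b(\frac{x+y}2,\eta)e^{i(x-y)\cdot\eta/\ell}d\eta$. It is $(2\pi\ell)^d$ times the Weyl quantization of $b$ with Planck constant $\ell$, and we use the standard Weyl calculus [10].

Let $\|\cdot\|_q$ be the Schatten norm or quasinorm, and let $\bar q=\min(q,1)$. Then $\|\cdot\|_q^{\bar q}$ obeys the triangle inequality [11]. For symbols put $|b|_q^q=\sum_Q\|b\|_{C^k(Q)}^q$, where $Q$ runs over unit lattice cubes and $k$ is sufficiently large. For Schwartz symbols $e$ and $b\ge0$ we claim, locally uniformly in $q>0$, that

$$\|\mathsf W(e)\|_q\le C\ell^{d-d/q}|e|_q,\tag{7}$$

$$\Big|\,\big\|(2\pi\ell)^{d/q-d}\,\mathsf W(b+e)\big\|_q^{\bar q}-\|b\|_{L^q}^{\bar q}\Big|\le C\big(\ell|b|_q+|e|_q\big)^{\bar q}.\tag{8}$$

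For $q=\infty$, (7) is the Calderón–Vaillancourt theorem. If $e$ is supported near the cube at the origin, that theorem also bounds $(1+x^2-\ell^2\nabla^2)^m\mathsf W(e)$. The $j$th singular value of $\mathsf W(e)$ is then at most $C\ell^d(1+\ell j^{1/d})^{-m}\|e\|_{C^k}$, which gives (7) when $mq>d$. Translation and a partition of unity give (7) for all $e$ when $q\le1$. Interpolation between $q=1$ and $q=\infty$ gives the remaining orders.

For (8), let $\Gamma=(\pi\ell)^{-d}e^{-(x^2+\eta^2)/\ell}$. Then $\mathsf W(b*\Gamma)$ is the mixture of coherent states with weight $b$. By the Berezin–Lieb inequalities [12], $(2\pi\ell)^{d(1-q)}\mathrm{Tr}\,\mathsf W(b*\Gamma)^q$ lies between $\int b^q$ and $\int(b*\Gamma*\Gamma)^q$. By Taylor's formula each convolution changes $b$ by $O(\ell|b|_q)$, at the cost of two derivatives. Together with (7) this proves (8).

We now pass to the moving sheet. Let $U_t$ be the propagator of $\hat H$, and put $W_t=U_te^{i\phi_0/\hbar}$. The operator $\sigma_t=W_t^*\rho_tW_t$ has the spectrum of $\rho_t$ and obeys

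$$\dot\sigma=-\frac1{2\ell^2}\sum_j[Z_j,[Z_j,\sigma]],\qquad Z_j=W_t^*\hat B_jW_t.\tag{9}$$

Egorov's theorem [13] gives, for every $M$,

$$Z_j=\hat\zeta_j+\hbar^2\hat\zeta_j'+E_j,\qquad\|E_j\|_\infty\le C\hbar^Me^{Ct}.$$

Here $\zeta_j'$ and every derivative of $\zeta_j$ and $\zeta_j'$ are $O(e^{Ct})$. The substitution $p=\epsilon\eta$ turns quantization with constant $\hbar$ into quantization with constant $\ell$ [14]. Thus $Z_j'=Z_j-E_j$ has the symbol $\zeta_j^0(t,x)+\epsilon\zeta_j^1(t,x,\eta)$, where $\zeta_j^1$ and its derivatives are $O(e^{Ct}(1+|\eta|))$.

Call $b$, or $\mathsf W(b)$, *tame* if each Schwartz seminorm of $b$ is $O(e^{Ct})$. By the composition formula, $\ell^{-1}$ times the commutator with the quantization of $\zeta_j^0$ or $\zeta_j^1$ preserves tameness. With $Z_j'$ in place of $Z_j$, the generator in (9) is therefore $\mathcal L_0+\epsilon\mathcal L_1$. Here $\mathcal L_1$ preserves tameness, and $\mathcal L_0$ involves only the functions $\zeta_j^0$.

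The propagator $\mathcal T_{t,s}$ of $\mathcal L_0$ multiplies kernels by

$$\exp\Big[-\frac1{2\ell^2}\sum_j\int_s^t|\zeta_j^0(s',x)-\zeta_j^0(s',y)|^2ds'\Big].$$

Use the variables $X=(x+y)/2$ and $u=(x-y)/\ell$, in which a kernel is the partial Fourier transform of its symbol. Every derivative of this multiplier is bounded by $e^{Ct}$ times a polynomial in $u$. Hence $\mathcal T_{t,s}$ also preserves tameness.

Set $\sigma_t^{(0)}=\mathcal T_{t,0}\sigma_0$ and $\sigma_t^{(k+1)}=\int_0^t\mathcal T_{t,s}\mathcal L_1\sigma_s^{(k)}ds$. Let $\tilde\sigma=\sum_{k\le M/\delta}\epsilon^k\sigma^{(k)}$. The residual $Y=\dot{\tilde\sigma}-(\mathcal L_0+\epsilon\mathcal L_1)\tilde\sigma$ is $\hbar^M$ times a tame operator. Taylor expansion shows that $\sigma_t^{(0)}$ has kernel $|a(X)|^2e^{-u^TG_t(X)u/2}$, up to $\ell$ times a tame kernel. Consequently

$$\tilde\sigma_t=\mathsf W(b_t+\hbar^\delta e_t),\qquad b_t=\frac{|a(x)|^2\,e^{-\eta^TG_t^{-1}\eta/2}}{\sqrt{\det(2\pi G_t)}},\tag{10}$$

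with $e_t$ tame.

It remains to bound $R=\sigma-\tilde\sigma$, which vanishes at $t=0$. The exact and approximate double commutators differ by $[Z_j,[E_j,\cdot]]+[E_j,[Z_j',\cdot]]$. In the derivative of $\|R\|_2^2$ we absorb the first of these into the dissipative term $-\ell^{-2}\|[Z_j,R]\|_2^2$. This gives

$$\frac d{dt}\|R\|_2^2\le\frac1{4\ell^2}\sum_j\|[E_j,\tilde\sigma]\|_2^2+\|R\|_2\Big(\frac1{\ell^2}\sum_j\|[E_j,[Z_j',\tilde\sigma]]\|_2+2\|Y\|_2\Big).$$

Hence $\|R\|_q\le C\hbar^{M-2}e^{Ct}$ for $q\ge2$.

For $q<2$, Gronwall's inequality applied to (1) gives $\mathrm{Tr}\,\rho_t(1+\hat z^2)^m\le Ce^{Ct}$ for each $m$. The $j$th eigenvalue of $\rho_t$ is thus at most $Ce^{Ct}(\hbar j^{1/d})^{-m}$. With (7) this bounds $\|R\|_{q/2}$ by $Ce^{Ct}$ times a power of $1/\hbar$ that does not depend on $M$. Hölder's inequality between the orders $q/2$ and $2$ then makes $\|R\|_q$ smaller than any prescribed power of $\hbar$. For this we choose $M$ large and then $c$ small.

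Since $\int b_t^q\ge ce^{-Ct}$, Eqs. (8) and (10) now yield

$$\mathrm{Tr}\,\rho_t^q=(2\pi\ell)^{d(q-1)}\,[1+O(\hbar^c)]\int b_t^q\,dx\,d\eta,\tag{11}$$

locally uniformly in $q$. The Gaussian integral over $\eta$ gives (6) for $q\ne1$.

For $q=1$, monotonicity in the order places $S_1$ between the entropies of orders $1\pm\hbar^{c/2}$. Equation (11) determines these up to $O(\hbar^{c/2})$. Near $q=1$, the derivative of $\mathcal S_q$ in $q$ is bounded by a constant plus weighted variances of $\ln(\sqrt{\det G_t}/|a|^2)$, and so is $O(1+t^2)$. This completes the proof of Theorem 1. ∎

The entropy gained over any interval is thus independent of $D$ and $\hbar$, up to a vanishing error. The rate is

$$\frac{d\mathcal S_q}{dt}=\Big\langle\tfrac12\,\mathrm{tr}\,(G_t^{-1}\dot G_t)\Big\rangle,\tag{12}$$

where the average has weight proportional to $|a|^{2q}(\det G_t)^{(1-q)/2}$. The true rate agrees with (12) after averaging over a time as short as $\hbar^{c/2}$.

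The Lyapunov exponents enter only through the joint volume stretching $\sqrt{\det G_t}$ [15]. The von Neumann entropy averages its logarithm, whereas $S_2$ involves its harmonic mean. The difference can be large. Suppose $G_t$ grows polynomially on a subset of $\{a\ne0\}$ of positive measure. Then (5) grows at most like $\ln t$ for every $q>1$, however chaotic the other orbits are.

For $q>1$ the classical law follows by a shorter argument. Start from the density with position marginal $|a|^2$ and Gaussian momentum of mean $\nabla\phi_0$ and variance $\epsilon^2$. In the moving coordinates $(x,\eta)$, the Fokker–Planck equation is $\dot b=\frac12\sum_j\{\zeta_j,\{\zeta_j,b\}\}$. It contracts $L^q$, and $b_t$ solves it with residual $O(\epsilon e^{Ct})$. The classical entropy is therefore $\mathcal S_q[G_t]+d\ln(2\pi\hbar)+O(\epsilon^c)$ for $t\le c\ln(1/\epsilon)$.

To follow the entropies to equilibrium we turn to the nonlinear cat maps

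$$f(x,p)=(p,\;V'(p)-x)\pmod 1,\qquad V(x)=\tfrac12Kx^2+v(x).\tag{13}$$

Here $K$ is an integer, $v$ is smooth with period one, and $V''\ge\mu+1/\mu$ for some $\mu>1$. These are mixing, area-preserving Anosov maps. The case $K=3$, $v=0$ is conjugate to the cat map of Ref. [2].

The unstable direction at $z$ is $(1,A_*(z))$, and $f$ stretches its first component by $A_*(z)$. Let $P(q)$ be the topological pressure of $-q\ln A_*$ [16], and put

$$h_q=\frac{P(q)}{1-q},\qquad\lambda_q=-P'(q),\qquad L=\ln\frac1\epsilon .$$

The $h_q$ are the Rényi dynamical entropies [17], and $h_1=\lambda_1=\lambda$ is the Lyapunov exponent. Convexity gives $h_q\ge\lambda_q$ for $q\ge1$ and the reverse inequality for $q\le1$.

Let $N=1/(2\pi\hbar)$ be an even integer. Wave functions live on the $N$ points $x\in N^{-1}\mathbb Z/\mathbb Z$. One step consists of the discrete Fourier transform, multiplication by $e^{iV/\hbar}$, and an average over kicks $e^{i\omega x/\hbar}$. The kick $\omega\in N^{-1}\mathbb Z$ has probability proportional to $e^{-\omega^2/4D}$ [18].

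The state $\rho_0$ is obtained by applying the noise once to the normalized vector $ae^{i\phi_0/\hbar}$. We assume $\phi_0''\ge\mu$, and that $a$ is supported in an open interval $I$ of length $1/4$. Let $x_k$ be the positions along the orbit of $(x_0,\phi_0'(x_0))$. Put $J_k=\partial x_k/\partial x_0$ and $G_n=\sum_{k=0}^nJ_k^2$.

**Theorem 2.** *Assume (2), and fix $q>0$ and $\gamma>0$. There is a constant $c_q$, independent of $\hbar$ and $D$, such that for $n\le(1-\gamma)L/\max(h_q,\lambda_q)$,*

$$S_q(\rho_n)=\mathcal S_q[G_n]+O(\hbar^c)=\ln\frac1\ell+nh_q+c_q+O(e^{-cn}+\hbar^c).\tag{14}$$

*Moreover, uniformly over all $n\ge0$,*

$$\ln N-S_q(\rho_n)=o(\ln N)+\begin{cases}\max(L-nh_q,\,0),&q\ge1,\\[1mm]\displaystyle\max_{q\le s\le1}\frac{1-s}{1-q}\,(L-nh_s),&q<1.\end{cases}\tag{15}$$

We compute the state on the covering plane and then fold it onto the torus. Each step is a mixture of unitaries, so $S_q$ is nondecreasing in $n$ and at most $\ln N$. It therefore suffices to treat $n\le C\ln N$.

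Consider first the classical curve in the plane. Given real kicks $\omega_0,\dots,\omega_n$, set $\phi_0^\omega=\phi_0+\omega_0x$ and

$$\phi_{k+1}^\omega(x')=V(x')+\omega_{k+1}x'+\min_x\,[\phi_k^\omega(x)-xx'].$$

Suppress $\omega$ for the moment, and let $\pi_k=(\phi_k')^{-1}$ and $A_k=\phi_k''$. Then

$$\phi_{k+1}'=V'+\omega_{k+1}-\pi_k,\qquad A_{k+1}=V''-\frac1{A_k\circ\pi_k}\ge\mu.\tag{16}$$

Further differentiation gives $\|\phi_{k+1}^{(j)}\|_\infty\le\mu^{-j}\|\phi_k^{(j)}\|_\infty+C$, by induction on $j$. All derivatives of order at least two are thus bounded uniformly in $k$ and $\omega$. Regard the orbit as a function of its endpoint $x=x_n$, so that $x_k=\pi_k(x_{k+1})$ and $J_n=\prod_{k<n}A_k(x_k)$. The chain rule gives

$$|\partial_x^jx_k|\le C\mu^{k-n},\qquad|\partial_x^j\ln J_n|\le C\qquad(j\ge1).\tag{17}$$

From now on, quantities without the superscript $\omega$ refer to $\omega=0$. At fixed endpoint, the differences $x_k^\omega-x_k$ solve a tridiagonal system with right side $-\omega_k$ and off-diagonal entries $-1$. Its first diagonal entry is at least $\mu$, and the others are at least $\mu+1/\mu$. Diagonal dominance, the contraction in (16), and differentiation of the minimum give, respectively,

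$$|x_k^\omega-x_k|\le C|\omega|_\infty,\qquad|\ln(J_k^\omega/J_k)|\le Cn|\omega|_\infty,\qquad\partial_{\omega_k}\phi_n^\omega=x_k^\omega.\tag{18}$$

We next evaluate the classical moments. For real $s$ and a nonzero, compactly supported Hölder function $F\ge0$, we claim

$$\int F\,G_n^{(1-s)/2}dx_0=C_{F,s}\,e^{nP(s)}[1+O(e^{-cn})],\qquad C_{F,s}>0.\tag{19}$$

Write $G_n=J_n^2\Sigma_n$, so that $\Sigma_{n+1}=1+\Sigma_n/A_n^2$. This recursion and (16) are contractions. Along an orbit, $A_n$ and $\Sigma_n$ therefore approach $A_*$ and $\Sigma_*$ exponentially fast, where $\Sigma_*$ is the Hölder solution of

$$\Sigma_*\circ f=1+\Sigma_*/A_*^2.\tag{20}$$

The initial curve is transverse to the stable direction. After a partition of unity, slide it along stable leaves onto an unstable segment. This map is Hölder with a positive Hölder Jacobian, and it moves $n$th iterates by $O(e^{-cn})$. Code the segment by a Markov partition, and replace $\ln A_*$ by a cohomologous function $\varphi$ of the future symbols. Up to a relative error $O(e^{-cn})$, the integral in (19) becomes

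$$\int\tilde F\,\exp\Big[(1-s)\sum_{k<n}\varphi\circ f^k\Big]\,\Xi\circ f^n\,d\nu_1.$$

Here $\tilde F\ge0$ and $\Xi>0$ are Hölder. The measure $\nu_s$ is the eigenmeasure of the Ruelle operator $\mathcal R_s$ of $-s\varphi$.

Truncate $\Xi$ to $k$ past symbols, at a cost $O(e^{-ck})$. The first $n-k$ steps then produce $\mathcal R_s^{n-k}\tilde F$. By the Ruelle–Perron–Frobenius theorem [16], the integral equals $C_ke^{nP(s)}[1+O(e^{-ck}+e^{-c(n-k)})]$, with $C_k>0$ independent of $n$. Comparing $n$ and $n+1$ at $k=\lfloor n/2\rfloor$ proves (19).

At $s=1$ the same argument shows that the curve equidistributes exponentially fast. Hence $\frac12\int|a|^2\ln(G_{n+1}/G_n)\,dx_0=\lambda+O(e^{-cn})$. This and (19) prove the second equality in (14).

Now consider the quantum evolution on the line. Let $U=e^{iV/\hbar}\mathcal F$, where $\mathcal F$ has kernel $(2\pi\hbar)^{-1/2}e^{-ixx'/\hbar}$. Let $\hat\rho_n$ be the state obtained with continuous Gaussian kicks of variance $\epsilon^2$.

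Call an error *negligible* if each of its Schwartz seminorms can be made $O(\hbar^M)$, for any $M$, by carrying our expansions far enough. One step increases each seminorm built from powers of $1+\hat z^2$ by at most a constant factor. Over $C\ln N$ steps this loses a fixed power of $\hbar$, so negligible errors stay negligible.

For fixed kicks we iterate stationary phase, as in Ref. [19]. Up to a constant phase and a negligible error, the wave function is

$$e^{i\phi_n^\omega/\hbar}(J_n^\omega)^{-1/2}\big[a(x_0^\omega)+\hbar\alpha_n^\omega\big].\tag{21}$$

Indeed, each step acts on the bracket by $1+\hbar\mathcal D_1+\hbar^2\mathcal D_2+\cdots$, followed by composition with $\pi_k^\omega$. By (17), the differential operators $\mathcal D_j$ have uniformly smooth coefficients. The coefficient of $\hbar^j$ after $n$ steps is a sum of $O((1+n)^j)$ uniformly smooth terms. Thus $\alpha_n^\omega$ and its derivatives are bounded by powers of $1+n$, and $\alpha_n^\omega$ vanishes unless $x_0^\omega\in\operatorname{supp}a$.

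Write $\omega_k=\epsilon\xi_k$, and use the variables $X,u$ as before. Averaging the last kick gives exactly $e^{-u^2/2}$. For the other kicks we may impose $|\xi_k|\le\ln N$ at negligible cost. By (18), the phase of the kernel, relative to $[\phi_n(x)-\phi_n(y)]/\hbar$, is

$$\sum_{k<n}\xi_k\int_0^1\frac{x_k^{s\omega}(x)-x_k^{s\omega}(y)}{\ell}\,ds=u\sum_{k<n}\xi_k\frac{J_k(X)}{J_n(X)}+O\big(\hbar^\delta(1+u^2)\ln^3N\big).$$

The Gaussian average of the leading exponential, multiplied by $e^{-u^2/2}$, is $e^{-\Sigma_nu^2/2}$. Equations (17) and (18) likewise replace the product of amplitudes by $|a(x_0(X))|^2/J_n(X)$. Every derivative of the averaged kernel is bounded by $J_n^{-1}$ times a power of $\ln N$, and decays rapidly in $u$. Interpolation therefore extends the error estimate to derivatives. Up to a negligible error,

$$\hat\rho_n=e^{i\phi_n/\hbar}\,\mathsf W(b_n+\hbar^{\delta/2}e_n)\,e^{-i\phi_n/\hbar},\qquad b_n=\frac{|a(x_0)|^2}{J_n}\,\frac{e^{-\eta^2/2\Sigma_n}}{\sqrt{2\pi\Sigma_n}}.\tag{22}$$

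The symbols $b_n,e_n$ and their derivatives are $O(J_n^{-1}(1+|\eta|)^{-k})$ for every $k$. They are supported where $x_0$ lies in a fixed compact subset of $I$. By (19), both $|b_n|_q^q$ and $|e_n|_q^q$ are $O(e^{nP(q)})$, which is also the size of $\int b_n^q$. Equation (8) gives

$$\ln\mathrm{Tr}\,\hat\rho_n^q=(1-q)\,\mathcal S_q[G_n]+O(\hbar^c).\tag{23}$$

To return to the torus, put $\Pi\psi(x)=N^{-1/2}\sum_{m\in\mathbb Z}\psi(x+m)$. By Poisson summation, $\Pi$ intertwines $U$ and the lattice kicks with their torus versions. It also satisfies

$$\Pi^*\Pi=\sum_{\mathbf m\in\mathbb Z^2}T_{\mathbf m},\qquad\Pi T_{\mathbf m}=\Pi,\qquad T_{(m,m')}\psi(x)=e^{im'x/\hbar}\psi(x+m).\tag{24}$$

Lattice kicks multiply kernels by the normalized periodization of $e^{-(x-y)^2/2\ell^2}$. This differs negligibly from the Gaussian for $|x-y|\le3/4$. The initial kernel vanishes for $|x-y|\ge1/2$, and the kernel of $U\hat\rho_kU^*$ is negligible there. To see this, insert (22) in the double Fourier integral, restrict to $|u|\le\ell^{-1/2}$, and integrate by parts in $X$. The derivative of the phase is $y'-x'+O(\ell^{1/2})$, where $x',y'$ are the new arguments. Induction on the steps gives $\rho_n=\Pi\hat\rho_n\Pi^*$ up to a negligible error.

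Folding changes the spectrum only where different filaments come close, so we need their spacing. Let $I_n=\{x:x_0(x)\in I\}$. For $\mathbf m=(m,m')\ne0$ and $x,x+m\in I_n$, let $g_{\mathbf m}(x)=\phi_n'(x+m)+m'-\phi_n'(x)$. We claim

$$|\partial^jg_{\mathbf m}|\le C|g_{\mathbf m}|,\qquad|g_{\mathbf m}(x)|\ge\frac c{J_n(x)}+\frac c{J_n(x+m)}.\tag{25}$$

The translated curve is the image under $f^n$ of a nonzero integer translate of the initial curve. Denote its phases by $\tilde\phi_k$ and its orbit ending at $x$ by $\tilde x_k$. Put $g_k=(\tilde\phi_k'-\phi_k')(\tilde x_k)$, so that $g_n=g_{\mathbf m}(x)$. From (16),

$$g_{k+1}=\pi_k(\tilde x_{k+1})-\tilde x_k=g_k/\bar A_k,\tag{26}$$

where $\bar A_k\ge\mu$ is the mean of $A_k$ between $\tilde x_k$ and $\pi_k(\tilde x_{k+1})$. Also $|x_k-\tilde x_k|\le\mu^{-1}|x_{k+1}-\tilde x_{k+1}|+|g_{k+1}|$, and hence $|x_k-\tilde x_k|\le C|g_k|$.

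If the initial translate is vertical, then $|g_0|\ge1$. Otherwise $|x_0-\tilde x_0|\ge3/4$. In both cases $|g_0|\ge c_0>0$. The derivatives of $g_0$ and of $\sum_k\ln\bar A_k$ are bounded by (17), which proves the first part of (25).

Let $k_0$ be the last index with $|g_{k_0}|\ge c_0$. For later $k$, the differences $|\bar A_k-A_k(x_k)|\le C|g_k|$ decrease geometrically. Thus $\prod_{k_0\le k<n}\bar A_k\le CJ_n(x)$, and (26) gives $|g_n|\ge c/J_n(x)$. Exchanging the two curves completes the proof of (25).

Take a smooth partition of unity $\chi_j(x)=\chi(x/r-j)$, where $1/r$ is a large fixed integer. Retain the cells that meet the support in (22). For small $r$, their $10r$-neighborhoods lie in $I_n$. Put $w_j=1/J_n(rj)$ and $C_j=\mathsf W(\chi_j(b_n+\hbar^{\delta/2}e_n))$. Equations (7) and (19) give

$$\|C_j\|_q\le C\ell^{1-1/q}w_j,\qquad\sum_jw_j^s\le Ce^{nP(s)}.\tag{27}$$

Fix a small $\beta>0$ and put $\tau=\epsilon\hbar^{-2\beta}$. Let $\tilde\chi_j$ be a slightly wider cutoff equal to one near the support of $\chi_j$, and define

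$$X_j=e^{i\phi_n/\hbar}\,\tilde\chi_j(x)\,\mathbf 1(|\hat p|\le\epsilon\hbar^{-\beta}),\qquad Q_j=\Pi X_j.$$

Up to negligible errors, $\hat\rho_n=\sum_jX_jC_jX_j^*$ and $\rho_n=\sum_jQ_jC_jQ_j^*$.

For $\mathbf m\ne0$, the operator $X_j^*T_{\mathbf m}X_k$ vanishes unless the translated cells overlap. Its momentum kernel is an oscillatory integral whose phase has derivative $g_{\mathbf m}+O(\epsilon\hbar^{-\beta})$. If $|g_{\mathbf m}(rj)|\ge c\tau$, then by (25) each integration by parts gains a factor $C\hbar/|g_{\mathbf m}|\le C\ell$. All such terms together have norm $O(\hbar^M)$ for every $M$. In particular, $\|Q_j\|_\infty\le2$.

Call a cell *resolved* if $w_j\ge\tau$, and *merged* otherwise. Split the two sums accordingly into $\hat\rho^{\rm r}+\hat\rho^{\rm m}$ and $\rho^{\rm r}+\rho^{\rm m}$.

Let $\mathbf Q$ and $\mathbf X$ be the row operators formed from the resolved cells, and let $\mathbf C=\bigoplus C_j$. By (24) and (25), $\mathbf Q^*\mathbf Q-\mathbf X^*\mathbf X$ has norm $O(\hbar^M)$ for every $M$, and so does $|\mathbf Q|-|\mathbf X|$. The nonzero spectra of $\rho^{\rm r}$ and $\hat\rho^{\rm r}$ are those of $|\mathbf Q|\mathbf C|\mathbf Q|$ and $|\mathbf X|\mathbf C|\mathbf X|$. Their Schatten norms therefore agree to every order in $\hbar$.

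For the merged cells, the Schur test gives

$$\|\rho^{\rm m}\|_\infty\le C\ell\,\Big\|\sum_{\rm merged}w_jQ_jQ_j^*\Big\|_\infty\le C\ell\max_{j\ \rm merged}\sum_{k\ \rm merged}w_k\|Q_j^*Q_k\|_\infty\le C\ell\tau.\tag{28}$$

For the last inequality, only filaments passing within $\tau$ of filament $j$ contribute. By (25) they are centers of disjoint vertical intervals of lengths $cw_k\le c\tau$. Their weights therefore sum to at most $C\tau$.

We can now finish (14). Let $q>1$. By (7), (27) and (28), both $\|\hat\rho^{\rm m}\|_q$ and $\|\rho^{\rm m}\|_q$ are $O(\hbar^{1-1/q-2\beta})$. For $n\le(1-\gamma)L/h_q$, Eqs. (19) and (23) give

$$\|\hat\rho_n\|_q\ge c(\ell e^{-nh_q})^{1-1/q}\ge c\hbar^{(1-\gamma\delta)(1-1/q)}.$$

The merged parts have relative size $O(\hbar^c)$ if $\beta$ is small.

For $q\le1$ and small $s>0$, the $q$th power of each merged norm is at most

$$C\ell^{q-1}\sum_{\rm merged}w_j^q\le C\ell^{q-1}\tau^se^{nP(q-s)}\le C\,\mathrm{Tr}\,\hat\rho_n^q\;\big(\tau e^{n\lambda_{q-s}}\big)^s.$$

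For $n\le(1-\gamma)L/\lambda_q$, the last factor is $O(\hbar^c)$ if $s$ and $\beta$ are small. In both cases (23) holds for $\rho_n$.

The bound on $\sum_{\rm merged}w_j$, with (27) and the triangle inequality, also covers the orders $1\pm\hbar^{c/2}$ uniformly. For these orders $J_n^{1-q}=1+o(1)$, so (23) is uniform as well. The argument used for Theorem 1 then gives $S_1$. This proves (14), and monotonicity in $n$ gives (15) for $q\ge1$.

It remains to prove (15) for $q<1$. For $n\ge L/\lambda-o(L)$ it follows from $S_1\le S_q\le\ln N$. Passing to subsequences, we may therefore assume $n/L\to\theta<1/\lambda$. By (14) we may also assume $\theta\ge1/\lambda_q$. Then $P$ is strictly convex, and there is $s_*\in[q,1)$ with $\theta\lambda_{s_*}=1$. In the limit, the maximum in (15) is attained at $s_*$.

Equation (14) applies to any orders $s_*<s<s'<1$. Convexity of $\ln\mathrm{Tr}\,\rho_n^q$ in $q$ gives

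$$\ln\mathrm{Tr}\,\rho_n^q\ge\ln\mathrm{Tr}\,\rho_n^s+(s-q)\Big[\ln\frac1\ell+n\,\frac{P(s)-P(s')}{s'-s}\Big]-O(1).$$

As $s,s'\to s_*$, the bracket becomes $\ln N+o(\ln N)$. This is the required lower bound on $S_q$.

For the upper bound we estimate the rank of $\rho^{\rm m}$. The merged cells give points $(rj,\phi_n'(rj))$ on $1/r$ vertical circles of the torus. On each circle choose a maximal $\tau$-separated set of these points as representatives. For each representative let $k$ be the least integer with $J_n/J_{n-k}>1/\tau$.

Suppose that two representatives on one circle have the same $k$ and stay within a small distance $c_1$ for $k$ backward steps. Equation (26) and the distortion estimate used for (25) would put them within $Cc_1\tau<\tau$ of each other, which is impossible. Their $k$-step backward orbits are therefore $c_1$-separated, and each has total stretching comparable to $1/\tau$. The bound on separated sets [16] allows at most $C\tau^{-s_*}e^{kP(s_*)}$ of them. Since $P(s_*)\ge0$, there are at most $Cn\tau^{-s_*}e^{nP(s_*)}$ representatives in all.

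Use $\Pi T_{\mathbf m}=\Pi$ to translate each merged cell onto the cell of a representative within distance $\tau$. By (25), the relative phase has all derivatives $O(\tau)$. After removal of the representative's phase, the Fourier coefficients at momenta beyond $C\tau$ are negligible. All cells attached to one representative thus share a subspace of dimension $C\tau/\hbar$, up to negligible errors. With (28) and (27), this gives

$$\|\rho^{\rm m}\|_q^q\le Cn\hbar^{-1}\tau^{1-s_*}e^{nP(s_*)}(\ell\tau)^q,\qquad\|\rho^{\rm r}\|_q^q\le C\ell^{q-1}\tau^{q-s_*}e^{nP(s_*)}.$$

Both are at most $N^{1-q+C\beta}\epsilon^{1-s_*}e^{nP(s_*)}$. Since $\beta$ is arbitrary, the upper bound follows and Theorem 2 is proved. ∎

By (14), the one-step production $S_q(\rho_{n+1})-S_q(\rho_n)$ settles exponentially fast to $h_q$, up to $O(\hbar^c)$. The metastable state is given by (22). Across each filament it is Gaussian, with a variance $2D\Sigma_*(z)$ fixed by (20). This position-dependent width replaces the single stationary scale of Ref. [2].

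The exponent $\Lambda_2$ of Ref. [2] is the growth rate of $\langle\|Df^n\|^2\rangle^{1/2}$ for an absolutely continuous weight. Jensen's inequality gives $\Lambda_2\ge\lambda$. Unless all periodic orbits have the same exponent, $P$ is strictly convex [16], and so

$$h_2=-P(2)<\lambda\le\Lambda_2.\tag{29}$$

An explicit example is $V'(x)=3x+(\kappa/2\pi)\sin2\pi x$ with $0<|\kappa|<1$. At the fixed point $x=0$, the trace of $Df^3$ is $(3+\kappa)^3-3(3+\kappa)$. On the period-three orbit $0,\frac12,\frac12$ it is $(3+\kappa)(3-\kappa)^2-9+\kappa$. These differ by $4\kappa(8+3\kappa)\ne0$. An arbitrarily small nonlinearity thus invalidates the rate $\Lambda_2$, including in the near-classical regime $D\gg\hbar^{4/3}$. At $\kappa=0$ the three rates in (29) coincide, in agreement with the numerical test in Ref. [2].

These results have three restrictions. They concern states concentrated on a Lagrangian sheet, they exclude the regime $D\lesssim\hbar^2$, and they reach equilibrium only for the maps (13). Within this scope they give the production of every Rényi entropy in terms of classical stretching alone. For the maps (13), each order $q\ge1$ keeps its metastable rate until it saturates at time $L/h_q$, to leading order. When the periodic orbits have different exponents, the purity therefore equilibrates later than the von Neumann entropy by a fixed factor. Each order $q<1$ then leaves its plateau at $L/\lambda_q$, when the filaments that dominate it begin to merge, and all these orders saturate together at $L/\lambda$.

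---

[1] W. H. Zurek and J. P. Paz, Phys. Rev. Lett. **72**, 2508 (1994).

[2] A. K. Pattanayak, Phys. Rev. Lett. **83**, 4526 (1999). The entropies there have the opposite sign.

[3] D. Monteoliva and J. P. Paz, Phys. Rev. Lett. **85**, 3373 (2000); P. Bianucci, J. P. Paz and M. Saraceno, arXiv:quant-ph/0110033; I. García-Mata and M. Saraceno, arXiv:nlin/0312062; T. Goldfriend and J. Kurchan, arXiv:2010.06068.

[4] P. G. Silvestrov, J. Tworzydło and C. W. J. Beenakker, Phys. Rev. E **67**, 025204(R) (2003).

[5] C. Petitjean and Ph. Jacquod, Phys. Rev. Lett. **97**, 194103 (2006).

[6] E. Bianchi, L. Hackl and N. Yokomizo, arXiv:1709.00427; G. De Palma and L. Hackl, SciPost Phys. **12**, 021 (2022).

[7] A. Fannjiang, S. Nonnenmacher and L. Wołowski, arXiv:math-ph/0406055.

[8] F. Hernández, D. Ranard and C. J. Riedel, arXiv:2306.13717 and arXiv:2307.05326; J. Galkowski and M. Zworski, arXiv:2403.09345. The last paper also uses approximate solutions in the Hilbert–Schmidt norm.

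[9] F. Hernández, D. Ranard and C. J. Riedel, arXiv:2512.17623.

[10] M. Zworski, *Semiclassical Analysis* (AMS, Providence, 2012), Chaps. 3 and 4. We use stationary phase, the Weyl composition formula, and the Calderón–Vaillancourt bound of the operator norm by finitely many derivatives of the symbol.

[11] C. A. McCarthy, Israel J. Math. **5**, 249 (1967).

[12] F. A. Berezin, Math. USSR Izv. **6**, 1117 (1972); E. H. Lieb, Commun. Math. Phys. **31**, 327 (1973).

[13] A. Bouzouina and D. Robert, Duke Math. J. **111**, 223 (2002). The form used here follows by solving the transport equations to order $M$. Derivatives of the flow are $O(e^{Ct})$, and all source terms contain derivatives of order at least three of both factors. Duhamel's formula and the Calderón–Vaillancourt theorem bound the remainder. Time dependence of $H$ changes none of these steps, and $e^{i\phi_0/\hbar}$ is the unit-time propagator of $-\phi_0$.

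[14] Rescaling transverse to a Lagrangian manifold is the idea of second microlocalization. See J. Sjöstrand and M. Zworski, Acta Math. **183**, 191 (1999), and, for a related calculus, S. Dyatlov and J. Zahl, Geom. Funct. Anal. **26**, 1011 (2016).

[15] For isotropic noise, $(2t)^{-1}\ln\det G_t\to\sum_i\lambda_i^+$ on any Lyapunov-regular orbit whose initial tangent plane is in general position. Let $M_t$ be the tangent map restricted to that plane. The lower bound follows from $G_t\ge cM_t^TM_t$. The upper bound is Hadamard's inequality in a basis adapted to the Oseledets filtration.

[16] R. Bowen, *Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms* (Springer, Berlin, 1975); W. Parry and M. Pollicott, Astérisque **187–188** (1990). Besides Markov coding, we use three facts. (a) $P$ is analytic and convex, with $P(1)=0$ and $P'(1)=-\lambda$. It is strictly convex unless all periodic orbits have the same exponent. (b) For Hölder $F$, $e^{-nP(s)}\mathcal R_s^nF$ converges uniformly and exponentially fast to $\nu_s(F)$ times a positive eigenfunction, and $\nu_s$ has full support. (c) Over any family of $c_1$-separated orbit segments of length $k$, the sum of $(\prod A_*)^{-s}$ is at most $Ce^{kP(s)}$.

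[17] C. Beck and F. Schlögl, *Thermodynamics of Chaotic Systems* (Cambridge University Press, Cambridge, 1993).

[18] The next Fourier transform turns a random shift in position into a random kick. Isotropic noise therefore only changes the variances of the kicks. The proof then applies with $G_n$ replaced by $G_n+G_{n+1}-1$, and the rates are unchanged.

[19] N. Anantharaman and S. Nonnenmacher, Ann. Inst. Fourier **57**, 2465 (2007); S. Nonnenmacher and M. Zworski, Acta Math. **203**, 149 (2009).
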